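\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Poi}{\mathrm{Poi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Exact simulation of stochastic reaction networks at polylogarithmic cost using random grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
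\maketitle

\noindent {AMS: 60J27, 65C05, 65C40, 68Q25, 92C42}
\begin{abstract}
We want to draw an exact sample of a stochastic reaction network with mass action kinetics, at a time $T$ or after $\ell$ reactions. With $n$ molecules at bounded concentration, Gillespie's algorithm needs of order $n$ operations per unit of time, and the fastest exact methods that we know of need about $\sqrt n$. We show that a polylogarithmic number is enough. To do so, we expand the semigroup around a Poisson leaping scheme by iterating Duhamel's formula, and we cut off the scheme in such a way that all the terms of the expansion are nonnegative. The whole series is then the law of a Markov chain on a random time grid, and each step of this chain is sampled by rejection with fewer than $18$ trials on average. For a fixed network, the expected number of operations is
\[
O\Big(\log^2(2\ell)\,\Big(\E\int_0^\sigma\Lambda(X_t)\,dt+\log (2\ell)\Big)\Big),
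\]
where $\sigma$ is the simulated time and $\Lambda$ is the largest reaction rate per molecule. The constant is polynomial in the numbers of species and of reactions. No assumption is made on the structure of the network, and species may be scarce or absent. In particular, $\ell$ interactions of a population protocol with $n$ agents are simulated exactly in $O(\log^2 n\,(\ell/n+\log n))$ operations.
\end{abstract}
\bigskip

\section{Introduction}

We are interested in Markov processes that jump very often, and we want to sample their state exactly without going through all the jumps. The model case is a chemical reaction network with $d$ species and $m$ reactions. Reaction $j$ consumes $\nu_j\in\N^d$ and produces $\nu'_j\in\N^d$, with at most $s\ge1$ molecules on each side. We set $\zeta_j=\nu'_j-\nu_j$. The vector $X_t$ of molecule counts has the generator
\begin{equation}\label{gen}
\begin{aligned}
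Lf(x)&=\sum_{j=1}^m a_j(x)\big(f(x+\zeta_j)-f(x)\big),\\
a_j(x)&=c_j\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-\nu_{ji}+1),
\end{aligned}
\end{equation}
with rate constants $c_j\ge0$. The same equation describes compartmental epidemic models and the population protocols of distributed computing~\cite{AADFP}. In the classical scaling, one has $c_j=\kappa_jn^{1-|\nu_j|}$ and $O(n)$ molecules, so that of order $n$ reactions occur per unit of time. Gillespie's algorithm~\cite{G77} simulates them one by one. The $\tau$-leaping scheme~\cite{G01}, which plays here the role of the Euler scheme, fires a Poisson number of each reaction on each time step. It is much cheaper, but it has the wrong law. The question is whether one can have the exact law at a cost that grows only polylogarithmically with $n$.

Our starting point is the method of random grids of Alfonsi and Bally~\cite{AB}. They compare a semigroup with a simple scheme by Duhamel's formula, and apply the formula again to the semigroup that remains in the error term. They compute the resulting multiple sums by drawing at random the few places where an error term stands. The variance stays bounded because terms that almost cancel are gathered before sampling. Let us see what this gives for~\eqref{gen}. We write $\zeta r=\sum_jr_j\zeta_j$ and $\lambda_j(r)=a_j(x+\zeta r)$, and we take a scheme
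\[
Q_tf(x)=\sum_{r\in\N^m}q_t(r)f(x+\zeta r),
\]
where $q_t$ approximates the law of the numbers of firings up to time $t$. Then $\cD_t=Q_tL-\partial_tQ_t$ has the same form, with a kernel $D_t(r)$ that we call the defect. The semigroup satisfies $P_T=Q_T+\int_0^T\cD_tP_{T-t}\,dt$ and, formally,
\begin{equation}\label{series}
P_T=\sum_{k\ge0}\ \int_{0<t_1<\dots<t_k<T}\cD_{t_1}\cD_{t_2-t_1}\cdots\cD_{t_k-t_{k-1}}Q_{T-t_k}\,dt_1\dots dt_k .
\end{equation}
The defect is a sum of gain and loss terms of order $n$. However, if $q_t$ is a product of Poisson laws with means $\theta_j(t)$, these terms can be gathered as
\begin{equation}\label{gather}
\frac{D_t(r)}{q_t(r)}=\sum_{j=1}^m\frac{r_j}{\theta_j}\big(\lambda_j(r-e_j)-\lambda_j(r)\big)+\sum_{j=1}^m\frac{r_j-\theta_j}{\theta_j}\big(\lambda_j(r)-\theta_j'\big).
\end{equation}
For a typical $r$, the first sum is of order one. So is the second one, provided that $\theta$ solves the fluid equation $\theta'=\lambda(\theta)$ up to an error $O(\sqrt n)$. A Taylor polynomial of degree $O(\log n)$ has this accuracy. We may thus expect that the grids $t_1<\dots<t_k$ that matter in~\eqref{series} have a bounded number of points per unit of time.

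At this stage the expansion has signed weights, as in~\cite{AB}, and it does not produce samples. The new step is to multiply the Poisson law by an explicit cutoff function which makes the defect nonnegative everywhere. The weights then become probabilities. The series need not be truncated, because it is the law of a Markov chain that leaps from one point of the grid to the next. This is our first main result, Theorem~\ref{thm_leap}. It only relies on two local bounds on the rates, \eqref{H1} and~\eqref{H2}.

For mass action kinetics, these bounds hold on any time step during which the expected relative change of each species is small. This leads to our second main result, Theorems~\ref{thm_exact} and~\ref{thm_cost}. Let
\begin{equation}\label{defLambda}
\Lambda(x)=\max_{1\le i\le d}\ \frac1{1+x_i}\sum_{j:\,\nu_{ji}>0}a_j(x)
\end{equation}
be the largest reaction rate per molecule. Let $\sigma$ be the minimum of a horizon $T$, of the time of the $\ell$-th reaction, and of the time at which no reaction remains possible. We sample $(\sigma,X_\sigma)$ exactly with an expected number of operations at most
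\begin{equation}\label{maincost}
C s^6d\,m^{5/2}\log^2(2m\ell)\,\Big(\E\int_0^\sigma\Lambda(X_t)\,dt+\log(2\ell)\Big),
\end{equation}
where $C$ is an absolute constant. This holds for all networks, rate constants and initial states. One may also stop at the extinction or at the first appearance of a species. In the classical scaling $\Lambda$ is bounded, and $X_T$ is obtained in $O(\log^2(2+nT)(T+\log(2+nT)))$ operations. Operations are counted in the real number model described in Section~\ref{Sec_BD}.

Let us place this result among the existing methods. A first line of work speeds up Gillespie's algorithm by lowering the cost of one reaction, see Gibson and Bruck~\cite{GB} and Slepoy et al.~\cite{STP}. The total cost remains proportional to the number of reactions. A second line gives up exactness. Cao et al.~\cite{CGP05,CGP06} choose the step of $\tau$-leaping from the relative changes of the species, and they treat separately the reactions that affect scarce species. We use both ideas. Anderson et al.~\cite{AGK} analyze the bias of the Euler and midpoint versions, and Anderson and Higham~\cite{AH} remove it from expectations by a multilevel estimator that still uses some exact paths. Soloveichik~\cite{So} bounds the number of leaps of a variant of $\tau$-leaping by a quantity that is linear in time and logarithmic in the molecule count, and our count of the leaps follows the same principle. His method predicts the behavior of networks that are robust to perturbations of their rates. He observes that, without robustness, a cost proportional to the number of reactions seems to be needed, and he argues that the linear dependence on time is likely optimal. The bound~\eqref{maincost} gives his scaling with no robustness assumption and with the exact law.

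The closest results concern exact methods that are sublinear in the number of reactions. Mjolsness et al.~\cite{MOCK} leap over blocks of reactions by rejection, and report a cost proportional to the power $2/3$ of the number of reactions on a branching process. Berenbrink et al.~\cite{BHKMPT} simulate population protocols by batches of interactions between distinct agents. Because of the birthday paradox a batch has about $\sqrt n$ interactions, and $\ell$ interactions cost $\ell/\sqrt n$ up to logarithmic factors. Petrack and Doty~\cite{PD} extend this method to reaction networks. Under assumptions on the network, they simulate $\ell$ reactions in time $O(\ell/\sqrt n)$ for $\ell\ge n^{5/4}$ and $O(\ell/n^{2/5})$ for $n\le\ell\le n^{5/4}$. To our knowledge these are the best proven bounds for general networks. Corollaries~\ref{cor_scaling} and~\ref{cor_pp} replace them by $O(\log^2n\,(\ell/n+\log n))$.

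Last, we mention other sources of our construction. The randomization of series such as~\eqref{series} goes back to the probabilistic parametrix method of Bally and Kohatsu-Higa~\cite{BKH}. A function $q$ with a nonnegative defect should be thought of as the occupation density of the process up to a randomized stopping time, as in the work of Rost~\cite{Ro}. Poisson laws whose means follow the fluid limit of Kurtz~\cite{Ku} appear in the explicit solution of monomolecular networks, see Jahnke and Huisinga~\cite{JH}. Rejection methods for the exact simulation of diffusions are developed by Beskos and Roberts~\cite{BR} and by Blanchet et al.~\cite{BJL}. For diffusions the difficulty is to obtain an exact sampler at all, while here it is to obtain one whose cost is almost insensitive to the jump rate.

Section~\ref{Sec_BD} sets up Duhamel's formula for counting processes and computes the defect of a Poisson scheme. Section~\ref{Sec_leap} constructs the exact leap. Section~\ref{Sec_MA} chains the leaps for mass action networks and estimates their number. Section~\ref{Sec_App} gives applications. Two technical lemmas are proved in the appendix.

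\section{Basic development}\label{Sec_BD}

We write $\N=\{0,1,\dots\}$, $|v|=\sum_i|v_i|$ and $v_+=\max(v,0)$, and $e_1,\dots,e_m$ is the canonical basis of $\R^m$. For $J\subset\{1,\dots,m\}$, we identify $\N^J$, $\R^J$ and $\mathbb C^J$ with the sets of vectors that vanish outside $J$. We set $\Poi_\theta(k)=e^{-\theta}\theta^k/k!$, which is zero for $k<0$. The letter $C$ denotes absolute constants.

An \emph{operation} is an arithmetic operation or a comparison on real numbers, the evaluation of a square root or of an exponential, or the draw of a uniform or Poisson random variable. Poisson variables can themselves be generated from uniform ones in an expected time that is bounded uniformly in the mean, see Devroye~\cite[Section X.3]{De}.

In this section and in the next one, $\lambda_1,\dots,\lambda_m$ are real polynomials in $m$ variables with $\lambda_j(0)\ge0$. They stand for the rates of a counting process started at~$0$. We set
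\[
\cL u(r)=\sum_{j=1}^m\lambda_j(r)\big(u(r+e_j)-u(r)\big),
\]
and we fix a time step $h>0$.

\begin{definition}
A \emph{trial function} is a family $q_t(r)\ge0$, $t\in[0,h]$, $r\in\N^m$, of class $C^1$ in $t$, such that $q_0=\mathbf 1_{\{0\}}$ and $\Sigma=\{r:q_t(r)>0\text{ for some }t\}$ is finite. We set $q_t(r)=0$ if $r\notin\N^m$. The \emph{defect} of $q$ is
\begin{equation}\label{defD}
D_t(r)=\sum_{j=1}^m\Big(\lambda_j(r-e_j)q_t(r-e_j)-\lambda_j(r)q_t(r)\Big)-\partial_tq_t(r).
\end{equation}
\end{definition}

\begin{lemma}\label{lem_duhamel}
Let $u:[0,h]\times\N^m\to\R$ be continuous in $t$, and of class $C^1$ in $t$ for $r\in\Sigma$. Then
\begin{multline}\label{duhamel}
\sum_rq_h(r)u(h,r)+\int_0^h\sum_rD_t(r)u(t,r)\,dt\\
=u(0,0)+\int_0^h\sum_{r\in\Sigma}q_t(r)\,(\partial_t+\cL)u(t,r)\,dt .
\end{multline}
\end{lemma}
\begin{proof}
All the sums are finite. A shift of indices in~\eqref{defD} gives $\sum_r(\partial_tq_t+D_t)u=\sum_rq_t\cL u$. Hence
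\[
\frac d{dt}\sum_rq_tu=\sum_{r\in\Sigma}q_t(\partial_t+\cL)u-\sum_rD_tu,
\]
and we integrate over $[0,h]$.
\end{proof}

Suppose that $D\ge0$. Taking $u=1$ in~\eqref{duhamel}, we see that
\begin{equation}\label{defQ}
\Q(dt,r)=q_h(r)\,\delta_h(dt)+D_t(r)\,\mathbf 1_{(0,h)}(t)\,dt
\end{equation}
is a probability measure on $(0,h]\times\N^m$. We call \emph{leap} a random variable $(\tau,Y)$ of law $\Q$. The left-hand side of~\eqref{duhamel} is then $\E[u(\tau,Y)]$. Thus, a leap satisfies the same Dynkin formula as the true process observed at a stopping time.

We now specify the form of $q$. We take a set $J\subset\{1,\dots,m\}$, a $C^1$ curve $\theta:[0,h]\to\R^J$ with $\theta(0)=0$ and $\theta_j'>0$ for $j\in J$, and a function $\chi(t,r)$ on $[0,h]\times\R^J$ of class $C^1$ in $t$. We set
\begin{equation}\label{defq}
\pi_t(r)=\prod_{j\in J}\Poi_{\theta_j(t)}(r_j),\qquad q_t(r)=\pi_t(r)\chi(t,r),\qquad r\in\N^J,
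\end{equation}
and $q_t=0$ outside $\N^J$. For $t>0$, $r\in\N^J$ and $j\in J$, we define
\begin{equation}\label{defv}
\begin{aligned}
z_j&=r_j-\theta_j,&\qquad \omega_j&=\frac{r_j}{\theta_j}\lambda_j(r-e_j),\\
\xi_j&=\lambda_j(r)-\theta_j',& v_j&=\frac{r_j}{\theta_j}\big(\lambda_j(r-e_j)-\lambda_j(r)\big)+\frac{z_j}{\theta_j}\xi_j,
\end{aligned}
\end{equation}
where $\theta$ and $\theta'$ are evaluated at $t$. Note that
\begin{equation}\label{omega}
\omega_j=\frac{r_j}{\theta_j}\theta_j'+\xi_j+v_j.
\end{equation}

\begin{lemma}\label{lem_defect}
Let $t>0$ and $r\in\N^J$. With $V=\sum_{j\in J}v_j-\sum_{j\notin J}\lambda_j(r)$, we have
\begin{equation}\label{defect}
\frac{D_t(r)}{\pi_t(r)}=\sum_{j\in J}\omega_j\big(\chi(t,r-e_j)-\chi(t,r)\big)-\partial_t\chi(t,r)+V\chi(t,r).
\end{equation}
Moreover, $D_t(r+e_j)=\lambda_j(r)q_t(r)$ for $j\notin J$, and $D_t$ vanishes at all the points that are not of one of these two types.
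\end{lemma}
\begin{proof}
For $j\in J$ we have $\pi_t(r-e_j)=\pi_t(r)r_j/\theta_j$. Besides, $\partial_t\pi_t=\pi_t\sum_{j\in J}\theta_j'z_j/\theta_j$. We insert this in~\eqref{defD} and use that $\omega_j-\lambda_j(r)-\theta_j'z_j/\theta_j=v_j$ by~\eqref{omega}. This gives~\eqref{defect}. Outside $\N^J$, only the gain terms of~\eqref{defD} remain, which gives the last claim.
\end{proof}

For $\chi=1$ and $J=\{1,\dots,m\}$, this is~\eqref{gather}. Two problems have to be solved before we get a leap.

\textbf{Problem 1.} The term $V$ must be of order $1/h$, although each rate may be much larger. We achieve this by choosing $\theta$ very close to the fluid curve, and by putting in $J$ only the reactions that are frequent on the scale $h$. A firing of any other reaction ends the leap.

\textbf{Problem 2.} The term $V$ has no sign and is unbounded in the tails of $\pi_t$. The cutoff $\chi$ must compensate for it. It cannot be an indicator function, since $\omega_j$ is large. We take the square of the positive part of a concave quadratic function of $r-\theta(t)$. Concavity in $r$ produces a positive term with the same growth as $|V|$, and the square keeps $D_t/\pi_t$ of order $1/h$ at the edge of the support.

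\section{Exact leaps for counting processes}\label{Sec_leap}

\subsection{Hypotheses and fluid curve}

We fix the constants
\[
K=16m,\qquad\gamma=\frac1{60\sqrt m},
\]
and we define
\[
\alpha_j=\lambda_j(0),\qquad W_j=K\alpha_jh,\qquad J=\{j:W_j\ge1\},\qquad W=\sum_{j\in J}W_j .
\]
The reactions of $J$ are called \emph{fast}. The set $J$ may be empty, in which case $\N^J=\{0\}$. On $\mathbb C^J$, we use the norm and the polydisc
\[
\|r\|^2=\sum_{j\in J}\frac{|r_j|^2}{W_j},\qquad\cB=\{r\in\mathbb C^J:|r_j|\le3W_j\text{ for all }j\in J\}.
\]
We assume that the rates are almost constant on $\cB$,
\begin{equation}\tag{$H_1$}\label{H1}
\forall j\in\{1,\dots,m\},\ \forall r\in\cB,\qquad|\lambda_j(r)-\alpha_j|\le\alpha_j/8,
\end{equation}
and that the fast rates react weakly to fluctuations of the natural size,
\begin{equation}\tag{$H_2$}\label{H2}
\forall j\in J,\ \forall r,r'\in\cB,\qquad|\lambda_j(r)-\lambda_j(r')|\le\gamma\frac{\alpha_j}{\sqrt{W_j}}\|r-r'\| .
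\end{equation}

Let $\Theta$ be the power series with values in $\R^J$ that solves $\Theta_j'=\lambda_j(\Theta)$ for $j\in J$, with $\Theta(0)=0$. We take an integer $p\ge1$ such that
\begin{equation}\label{defp}
4^p\ge\sqrt W/\gamma,
\end{equation}
and we let $\theta$ be the Taylor polynomial of $\Theta$ of degree $p$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem_fluid}
Under \eqref{H1} and \eqref{H2}, we have for $t\in[0,h]$ and $j\in J$
\begin{equation}\label{fluid}
\tfrac78\alpha_j\le\theta_j'(t)\le\tfrac98\alpha_j,\qquad|\theta_j'(t)-\lambda_j(\theta(t))|\le\gamma\frac{\alpha_j}{\sqrt{W_j}}\,\frac th .
\end{equation}
\end{lemma}

We now define $q$ by~\eqref{defq}, with
\begin{equation}\label{defchi}
\chi=(\psi_+)^2,\qquad\psi(t,r)=1-\frac t{2h}-\|r-\theta(t)\|^2 .
\end{equation}
By~\eqref{fluid}, we have for $j\in J$
\begin{equation}\label{thetabound}
\tfrac78\alpha_jt\le\theta_j(t)\le\tfrac98\alpha_jt=\frac{9t}{8Kh}W_j\le W_j .
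\end{equation}
If $r\in\N^J$ and $\psi(t,r)>0$, then $|z_j|<\sqrt{W_j}\le W_j$. Therefore
\begin{equation}\label{support}
0\le r_j<2W_j\quad\text{and}\quad r,\ r-e_j\in\cB\qquad\text{for all }j\in J.
\end{equation}
In particular $\Sigma$ is finite. Since $\psi(0,0)=1$ and $v\mapsto(v_+)^2$ is $C^1$, $q$ is a trial function.

\subsection{Positivity of the defect}

For $t>0$ and $r\in\N^J$, we set
\[
S_j=\frac{z_j^2}{\theta_j},\qquad S=\frac1K\sum_{j\in J}S_j .
\]
Under $\pi_t$ each $S_j$ has mean one, so that $S$ has mean $|J|/K\le1/16$. The following estimate is the heart of the paper.

\begin{proposition}\label{prop_pos}
Under \eqref{H1} and \eqref{H2}, we have for $t\in(0,h]$ and $r\in\N^J$
\[
0\le D_t(r)\le\frac{16}h\,(1+S)\,\pi_t(r).
\]
\end{proposition}

\begin{proof}
We use repeatedly that $\alpha_j/W_j=1/(Kh)$ and $m/K=1/16$. We also need the inequality
\begin{equation}\label{integer}
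r_j/\theta_j\le S_j+2,
\end{equation}
which is equivalent to $z_j(1-z_j)\le\theta_j$. It is clear if $z_j\notin(0,1)$. If $z_j\in(0,1)$, then the integer $r_j$ is at least one, and $z_j(1-z_j)\le1-z_j=\theta_j+1-r_j\le\theta_j$.

\textbf{Step 1.} We separate the first order part of~\eqref{defect}. Let $F(v)=(v_+)^2$, $\psi=\psi(t,r)$ and
\[
\delta_j=\psi(t,r-e_j)-\psi(t,r)=\frac{2z_j-1}{W_j},\qquad E_j=F(\psi+\delta_j)-F(\psi)-F'(\psi)\delta_j .
\]
Since $F'$ is nondecreasing and $2$-Lipschitz, we have $0\le E_j\le\delta_j^2$. Formula~\eqref{defect} becomes
\begin{equation}\label{split}
\frac{D_t(r)}{\pi_t(r)}=2\psi_+G+\psi_+^2V+\sum_{j\in J}\omega_jE_j,\qquad G=\sum_{j\in J}\omega_j\delta_j-\partial_t\psi .
\end{equation}

\textbf{Step 2.} We bound the last sum. Its $j$-th term vanishes unless $r_j\ge1$ and one of $\psi(t,r)$, $\psi(t,r-e_j)$ is positive. In that case $r-e_j\in\cB$ by~\eqref{support}, so that $0\le\omega_j\le\frac98\alpha_j(S_j+2)$ by \eqref{H1} and~\eqref{integer}. Also, one of $|z_j|$ and $|z_j-1|$ is less than $\sqrt{W_j}$. Thus $|2z_j-1|\le2\sqrt{W_j}+1$, which gives
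\begin{equation}\label{deltabound}
|\delta_j|\le3/\sqrt{W_j}.
\end{equation}
We obtain
\begin{equation}\label{rem}
0\le\sum_{j\in J}\omega_jE_j\le\frac{81}{8Kh}\sum_{j\in J}(S_j+2)\le\frac{81}{8h}\Big(S+\frac18\Big)\le\frac{11}h(1+S).
\end{equation}
This proves the claim when $\psi\le0$. From now on we assume $\psi>0$. Then $\|z\|<1$, and \eqref{support} and~\eqref{deltabound} hold for every $j\in J$.

\textbf{Step 3.} We bound $V$. By \eqref{H2} and~\eqref{fluid},
\begin{equation}\label{xibound}
|\xi_j|\le\gamma\frac{\alpha_j}{\sqrt{W_j}}\Big(\|z\|+\frac th\Big).
\end{equation}
By~\eqref{thetabound}, we have
\[
\|z\|^2=\sum_{j\in J}S_j\frac{\theta_j}{W_j}\le\frac{9t}{8h}S,\qquad\frac{|z_j|}{\theta_j}\frac{\alpha_j}{\sqrt{W_j}}\le\sqrt{\frac{8S_j}{7Kth}} .
\]
Using $t/h\le\sqrt{t/h}$ and $\sum_{j\in J}\sqrt{S_j/K}\le\sqrt{mS}$, we get
\[
\sum_{j\in J}\frac{|z_j\xi_j|}{\theta_j}\le\frac{\gamma\sqrt m}h\sqrt{\frac{8S}7}\Big(\sqrt{\frac{9S}8}+1\Big)\le\frac{2\gamma\sqrt m}h(1+S).
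\]
Next, \eqref{H2} with $\|e_j\|=W_j^{-1/2}$ gives $|\lambda_j(r-e_j)-\lambda_j(r)|\le\gamma/(Kh)$. By~\eqref{integer},
\[
\sum_{j\in J}\frac{r_j}{\theta_j}|\lambda_j(r-e_j)-\lambda_j(r)|\le\frac\gamma h\Big(S+\frac18\Big).
\]
Since $3\gamma\sqrt m=1/20$, these two bounds yield
\begin{equation}\label{vbound}
h\sum_{j\in J}|v_j|\le\frac{1+S}{20}.
\end{equation}
For $j\notin J$, \eqref{H1} gives $0\le h\lambda_j(r)\le\frac9{8K}$. Hence
\begin{equation}\label{Vbound}
h|V|\le\frac{1+S}{20}+\frac9{128}\le\frac{1+S}8 .
\end{equation}

\textbf{Step 4.} We estimate $G$. We have $-\partial_t\psi=\frac1{2h}-\sum_{j\in J}2z_j\theta_j'/W_j$ and
\[
\frac{r_j}{\theta_j}(2z_j-1)-2z_j=2S_j-\frac{r_j}{\theta_j}.
\]
With~\eqref{omega}, this gives
\[
G=\frac1{2h}+\sum_{j\in J}\frac{\theta_j'}{W_j}\Big(2S_j-\frac{r_j}{\theta_j}\Big)+\sum_{j\in J}\delta_j(\xi_j+v_j).
\]
By~\eqref{integer}, $S_j-2\le2S_j-r_j/\theta_j\le2S_j$. By~\eqref{fluid}, $h$ times the first sum therefore lies between $\frac78S-\frac9{64}$ and $\frac94S$. For the second sum, \eqref{deltabound} and~\eqref{xibound} give $|\delta_j\xi_j|\le6\gamma/(Kh)$, and we have $|\delta_j|\le3$. Using~\eqref{vbound} and $\gamma\le1/60$, we get
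\[
h\Big|\sum_{j\in J}\delta_j(\xi_j+v_j)\Big|\le\frac1{160}+\frac3{20}(1+S).
\]
Since $\frac12-\frac9{64}-\frac1{160}-\frac3{20}=\frac{13}{64}>\frac15$, we conclude that
\begin{equation}\label{Gbound}
\frac{1+S}5\le hG\le\frac{12}5(1+S).
\end{equation}
As $0<\psi\le1$, \eqref{Vbound} and~\eqref{Gbound} give $0\le2\psi G+\psi^2V\le5(1+S)/h$. Together with \eqref{split} and~\eqref{rem}, this proves the claim.
\end{proof}

\subsection{Probabilistic representation of the leap}

By Proposition~\ref{prop_pos}, Lemma~\ref{lem_defect} and \eqref{H1}, the defect is nonnegative on $\N^m$. The measure $\Q$ of~\eqref{defQ} is therefore a probability, and we sample it by rejection. A \emph{trial} picks one of the following moves with a probability proportional to its weight. Trials are repeated until one is accepted.
\begin{enumerate}
\item With weight $1/4$: draw $r\sim\pi_h$, and accept $(h,r)$ with probability $4\chi(h,r)$.
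\item For each $j\notin J$, with weight $9/(8K)$: draw $t$ uniformly on $(0,h)$ and $r\sim\pi_t$, and accept $(t,r+e_j)$ with probability $\frac{8K}9h\lambda_j(r)\chi(t,r)$.
\item With weight $16(1+|J|/K)$: draw $t$ uniformly on $(0,h)$ and $r$ from the law $(1+S)\pi_t/(1+|J|/K)$, and accept $(t,r)$ with probability
\[
\frac h{16(1+S)}\,\frac{D_t(r)}{\pi_t(r)} .
\]
\end{enumerate}
To draw $r$ in the third move, we draw it from $\pi_t$. Then, with probability $|J|/(K+|J|)$, we choose $j\in J$ uniformly and redraw $r_j$ from the law $k\mapsto(k-\theta_j)^2\Poi_{\theta_j}(k)/\theta_j$. This takes $O(1)$ operations on average by Lemma~\ref{lem_weighted}. The ratio $D_t/\pi_t$ is given by~\eqref{defect}, so that no Poisson probability has to be evaluated. We can now state the main result of this section.

\begin{theorem}\label{thm_leap}
Assume \eqref{H1} and \eqref{H2}. The above procedure uses fewer than $18$ trials on average, and its output $(\tau,Y)$ has the following properties.
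\begin{enumerate}
\item[(i)] For every $u$ as in Lemma~\ref{lem_duhamel},
\[
\E[u(\tau,Y)]=u(0,0)+\int_0^h\sum_{r\in\Sigma}q_t(r)\,(\partial_t+\cL)u(t,r)\,dt .
\]
\item[(ii)] We have $\sum_rq_t(r)\ge1/6$ for all $t\in[0,h]$. In particular, $\Px(\tau=h)\ge1/6$.
\item[(iii)] Almost surely, either $Y\in\Sigma$, or $Y=r+e_j$ with $r\in\Sigma$ and $\lambda_j(r)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The acceptance probabilities lie in $[0,1]$. This follows from $\psi(h,\cdot)\le1/2$ for the first move, from \eqref{H1}, \eqref{support} and $W_j<1$ for the second one, and from Proposition~\ref{prop_pos} for the third one. By Lemma~\ref{lem_defect}, the sum over the moves of the products (weight)$\times$(proposal law)$\times$(acceptance probability) is $\Q$, which has mass one. The output therefore has law $\Q$, and the mean number of trials is the total weight, which is at most $\frac14+\frac9{128}+17<18$.

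Claim (i) is Lemma~\ref{lem_duhamel}. For (ii), the mean of $\|z\|^2$ under $\pi_t$ is $\sum_{j\in J}\theta_j/W_j\le9/128$ by~\eqref{thetabound}. Jensen's inequality gives $\sum_rq_t(r)\ge(\frac12-\frac9{128})^2>\frac16$. Claim (iii) holds because only the gain terms of~\eqref{defD} remain outside $\Sigma$.
\end{proof}

\begin{remark}
None of these constants depends on the number of firings covered by the leap, which is about $W/K$. This number only enters through the degree $p$ in~\eqref{defp}.
\end{remark}

\section{Exact simulation of mass action networks}\label{Sec_MA}

We return to the process~\eqref{gen}. We write $i\sim j$ if $\nu_{ji}+\nu'_{ji}>0$, that is, if species $i$ takes part in reaction $j$. We may assume that each species takes part in some reaction, so that $d\le2sm$. We set
\[
a_0(x)=\sum_{j=1}^ma_j(x),\qquad\rho(x)=\max_{1\le i\le d}\frac1{1+x_i}\sum_{j:\,i\sim j}a_j(x),
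\]
\[
\eta=\frac\gamma{3s^2K}=\frac1{2880\,s^2m^{3/2}},
\]
and $x\wedge s=(\min(x_i,s))_{1\le i\le d}$.

\subsection{Verification of the hypotheses}

\begin{lemma}\label{lem_MA}
Let $x\in\N^d$ and $h>0$ satisfy $h\rho(x)\le\eta$. Then the rates $\lambda_j(r)=a_j(x+\zeta r)$ satisfy \eqref{H1} and \eqref{H2}. Moreover, for $r\in\Sigma$, the state $y=x+\zeta r$ belongs to $\N^d$ and satisfies
\[
y\wedge s=x\wedge s,\qquad\rho(y)\ge\tfrac34\rho(x).
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=K\eta=\gamma/(3s^2)$. The assumption on $h$ means that
\begin{equation}\label{load}
\sum_{j:\,i\sim j}W_j\le\varepsilon(1+x_i)\qquad\text{for all }i .
\end{equation}
We call $i$ \emph{abundant} if it takes part in a fast reaction. In this case \eqref{load} gives $1+x_i\ge1/\varepsilon\ge180s^2$, and thus $x_i-k\ge(1+x_i)/2$ for $0\le k<s$. Let $r\in\cB$. If $i$ is not abundant, then $(\zeta r)_i=0$. If it is, then $|\zeta_{ji}|\le s$ and~\eqref{load} give
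\begin{equation}\label{relchange}
|(\zeta r)_i|\le3s\varepsilon(1+x_i)=\frac\gamma s(1+x_i).
\end{equation}
For every reaction $j$, we can therefore write
\[
\lambda_j(r)=\alpha_j\prod_{i\text{ abundant}}\ \prod_{k=0}^{\nu_{ji}-1}\big(1+\beta_{ik}(r)\big),\qquad\beta_{ik}(r)=\frac{(\zeta r)_i}{x_i-k}.
\]
There are at most $s$ factors, and $|\beta_{ik}(r)|\le2\gamma/s$. Since $(1+2\gamma/s)^s\le e^{1/30}\le9/8$, \eqref{H1} follows.

Now let $j\in J$, $\nu_{ji}>0$ and $r,r'\in\cB$. The Cauchy--Schwarz inequality and~\eqref{load} give
\[
|(\zeta(r-r'))_i|\le s\sqrt{\varepsilon(1+x_i)}\,\|r-r'\|.
\]
From~\eqref{load} we also have $W_j\le\varepsilon(1+x_i)$. Hence
\[
|\beta_{ik}(r)-\beta_{ik}(r')|\le2s\sqrt{\frac\varepsilon{1+x_i}}\,\|r-r'\|\le\frac{2s\varepsilon}{\sqrt{W_j}}\|r-r'\| .
\]
Changing the factors one at a time, we obtain \eqref{H2}, because $\frac98\cdot2s^2\varepsilon\le\gamma$.

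Finally, let $r\in\Sigma\subset\cB$. If $i$ is not abundant, $y_i=x_i$. If it is, \eqref{relchange} gives $|y_i-x_i|\le(1+x_i)/60$, and both $x_i$ and $y_i$ exceed $s$. Thus $y\in\N^d$ and $y\wedge s=x\wedge s$. With \eqref{H1}, we also get $\rho(y)\ge\frac78\cdot\frac{60}{61}\rho(x)\ge\frac34\rho(x)$.
\end{proof}

\subsection{Random grids}\label{subsec_grid}

We fix $x_0\in\N^d$, a horizon $T\in(0,\infty]$ and an integer $\ell\ge1$. We also fix a set $\cZ\subset\N^d$ that contains $\{a_0=0\}$ and is such that the membership of $x$ in $\cZ$ only depends on $x\wedge s$. The default choice is $\cZ=\{a_0=0\}$. One may add to it, for example, the states in which a given species is absent, or those in which it is present. Let $R_t\in\N^m$ count the firings of each reaction, so that $X_t=x_0+\zeta R_t$, and let
\[
\sigma=T\wedge\inf\{t\ge0:|R_t|=\ell\text{ or }X_t\in\cZ\}.
\]
Before $\sigma$, the process $R$ stays in the finite set
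\[
\cO=\{N\in\N^m:|N|<\ell,\ x_0+\zeta N\in\N^d\setminus\cZ\}.
\]
The total rate is bounded below on $\cO$, and so $\E[\sigma]<\infty$. We denote by $\overline\cO$ the union of $\cO$ and of the points that can be reached from $\cO$ by one reaction of positive rate. We assume $x_0\notin\cZ$, since otherwise $\sigma=0$. For $N\in\cO$ and $x=x_0+\zeta N$, we set
\[
g(N)=\max\Big(\rho(x),\frac{a_0(x)}{\ell-|N|}\Big)>0 .
\]

We construct a grid $0=t_0<t_1<\dots<t_M$ and counts $N_0=0,N_1,\dots,N_M$ as follows. As long as $t_k<T$ and $N_k\in\cO$, we take
\begin{equation}\label{defh}
x=x_0+\zeta N_k,\qquad h_k=\min\big(T-t_k,\ \eta/g(N_k)\big),
\end{equation}
we draw the leap $(\tau,Y)$ of Theorem~\ref{thm_leap} for the step $h_k$ and the rates $a_j(x+\zeta\,\cdot)$, and we set
\[
(t_{k+1},N_{k+1})=(t_k+\tau,N_k+Y).
\]
The number of leaps is $M=\inf\{k:t_k=T\text{ or }N_k\notin\cO\}$. Lemma~\ref{lem_MA} shows that the leaps are well defined. By~\eqref{defh}, each of them satisfies
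\begin{equation}\label{fuel}
W\le Kh_ka_0(x)\le K\eta\,(\ell-|N_k|)\le\tfrac12(\ell-|N_k|).
\end{equation}
We may thus use the same degree $p=\lceil\log_4(60\sqrt{m\ell})\rceil$ in all the leaps.

\begin{theorem}\label{thm_exact}
We have
\begin{equation}\label{Mbound}
\E[M]\le6+\frac8\eta\,\E\int_0^\sigma g(R_t)\,dt<\infty,
\end{equation}
and $(t_M,N_M)$ has the same law as $(\sigma,R_\sigma)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} A leap does not jump over the stopping set. Consider a leap from $N\in\cO$, and let $r\in\Sigma$. If $J$ is empty, then $r=0$. Otherwise, \eqref{support} and~\eqref{fuel} give $|r|<2W\le\ell-|N|$. By Lemma~\ref{lem_MA} and \eqref{H1}, we have in both cases
\begin{equation}\label{inside}
N+r\in\cO,\qquad g(N+r)\ge\tfrac34g(N).
\end{equation}
By Theorem~\ref{thm_leap}(iii), it follows that $N+Y\in\overline\cO$.

\textbf{Step 2.} Let $f(t,N)$ be bounded and continuous in $t$, and let $\varphi:\cO\to\R_+$. For $N\in\overline\cO$, we define
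\[
u(t,N)=\E_{t,N}\Big[f(\sigma,R_\sigma)+\int_t^\sigma\varphi(R_w)\,dw\Big],
\]
where the true process starts from $N$ at time $t$. We set $u=0$ outside $\overline\cO$. The function $u$ is bounded, and on $\overline\cO$ it equals $f$ if $t=T$ or $N\notin\cO$. For $N\in\cO$, conditioning on the first jump gives
\[
u(t,N)=e^{-a_0(T-t)}f(T,N)+\int_t^Te^{-a_0(w-t)}\Big(\varphi(N)+\sum_{j=1}^ma_ju(w,N+e_j)\Big)dw,
\]
where the rates are taken at $x_0+\zeta N$, and the first term is omitted if $T=\infty$. By downward induction on $|N|$, $u$ is continuous in $t$. For $N\in\cO$ it is of class $C^1$ and satisfies
\[
\partial_tu(t,N)+\sum_{j=1}^ma_j\big(u(t,N+e_j)-u(t,N)\big)=-\varphi(N).
\]
Let $\mathcal F_k$ be generated by the first $k$ leaps. By Step 1, Theorem~\ref{thm_leap}(i) applies to $u(t_k+\cdot,N_k+\cdot)$. On $\{k<M\}$, it gives
\begin{equation}\label{mart}
\begin{aligned}
&\E[u(t_{k+1},N_{k+1})\mid\mathcal F_k]=u(t_k,N_k)-\Phi_k,\\
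&\Phi_k=\int_0^{h_k}\sum_{r\in\Sigma}q_t(r)\varphi(N_k+r)\,dt,
\end{aligned}
\end{equation}
where $q$ is the trial function of this leap.

\textbf{Step 3.} We take $f=0$ and $\varphi=g$. Since $u\ge0$, summing~\eqref{mart} over $k$ yields
\[
\E\sum_{k<M}\Phi_k\le u(0,0)=\E\int_0^\sigma g(R_t)\,dt<\infty .
\]
If $h_k=\eta/g(N_k)$, then Theorem~\ref{thm_leap}(ii) and~\eqref{inside} give $\Phi_k\ge\frac{h_k}6\cdot\frac34g(N_k)=\eta/8$. This bounds the mean number of such leaps by $8u(0,0)/\eta$. Any other leap has $h_k=T-t_k$, and by Theorem~\ref{thm_leap}(ii) it is the last one with conditional probability at least $1/6$. The mean number of these leaps is thus at most $6\sum_k\Px(M=k+1)\le6$. This proves~\eqref{Mbound}.

\textbf{Step 4.} We take $\varphi=0$. By~\eqref{mart}, $u(t_{k\wedge M},N_{k\wedge M})$ is a bounded martingale. Since $M$ is finite, we get $\E[f(t_M,N_M)]=u(0,0)=\E[f(\sigma,R_\sigma)]$.
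\end{proof}

\begin{remark}
Theorem~\ref{thm_exact} is the rigorous form of the expansion~\eqref{series}. In~\cite{AB}, a semigroup is written as a signed combination of expectations over random grids, plus a remainder of prescribed order. Here there is a single expectation, with weight one and no remainder.
\end{remark}

\subsection{Estimates of the cost}

The quantity $\rho$ may be much larger than $\Lambda$. In the classical scaling, it is of order $n$ when an absent species is produced at a macroscopic rate. This cannot last, because the species then grows quickly. The next lemma makes this precise. We set
\[
\cI=\E\int_0^\sigma\Lambda(X_t)\,dt .
\]

\begin{lemma}\label{lem_count}
We have $\displaystyle\E\int_0^\sigma g(R_t)\,dt\le5s^2d\,\big(\cI+\log(2\ell)\big)$.
\end{lemma}
\begin{proof}
Let $B_i(x)$ be the sum of the rates $a_j(x)$ over the reactions such that $\nu_{ji}=0<\nu'_{ji}$. Then
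\[
\rho(x)\le\Lambda(x)+\sum_{i=1}^d\frac{B_i(x)}{1+x_i}.
\]
We use the functions $\phi_i(x)=\log(s+x_i)$. A reaction counted in $B_i$ increases $\phi_i$ by at least $\frac1{s+x_i+1}\ge\frac1{2s(1+x_i)}$. A reaction with $\nu_{ji}>0$ can only fire if $x_i\ge\nu_{ji}\ge1$, and it decreases $\phi_i$ by at most
\[
\frac{\nu_{ji}}{s+x_i-\nu_{ji}}\le\frac s{x_i}\le\frac{2s}{1+x_i}.
\]
The other reactions leave $\phi_i$ unchanged. Hence
\[
L\phi_i(x)\ge\frac{B_i(x)}{2s(1+x_i)}-2s\Lambda(x).
\]
At most $\ell$ reactions occur up to $\sigma$, so that $\phi_i(X_\sigma)-\phi_i(x_0)\le\log(1+\ell)\le\log(2\ell)$. Dynkin's formula gives
\[
\E\int_0^\sigma\frac{B_i(X_t)}{1+X_{t,i}}\,dt\le2s\log(2\ell)+4s^2\cI .
\]
Next, for each $k<\ell$, the integral of $a_0(X_t)$ over $\{t<\sigma:|R_t|=k\}$ has mean at most one. Therefore
\[
\E\int_0^\sigma\frac{a_0(X_t)}{\ell-|R_t|}\,dt\le\sum_{k=1}^\ell\frac1k\le2\log(2\ell).
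\]
Adding these bounds, we get $(1+4s^2d)\cI+(2sd+2)\log(2\ell)$, which is at most the announced value.
\end{proof}

\begin{theorem}\label{thm_cost}
For every network~\eqref{gen} and all $x_0$, $T$, $\ell$ and $\cZ$, the algorithm of Subsection~\ref{subsec_grid} returns an exact sample of $(\sigma,R_\sigma,X_\sigma)$. Its mean number of leaps is at most
\[
Cs^4d\,m^{3/2}\big(\cI+\log(2\ell)\big).
\]
It makes one test of membership in $\cZ$ per leap, and its mean number of other operations is at most
\[
Cs^6d\,m^{5/2}\log^2(2m\ell)\,\big(\cI+\log(2\ell)\big).
\]
\end{theorem}
\begin{proof}
The first two claims follow from Theorem~\ref{thm_exact}, Lemma~\ref{lem_count} and the value of $\eta$. It remains to bound the cost of one leap. Each $\zeta_j$ has at most $2s$ nonzero entries, so that $h_k$, $J$ and the $W_j$ are computed in $O(sm)$ operations.

The coefficient of $t^{k+1}$ in $\Theta_j$ is the coefficient of $t^k$ in $\lambda_j(\Theta)$ divided by $k+1$. The latter only involves the coefficients of $\Theta$ up to order $k$. Up to the factor $c_j$, $\lambda_j(\Theta)$ is a product of at most $s$ series of the form $\text{const}+(\zeta\Theta)_i$. We store these series and the partial products, and we extend all of them by one coefficient at each stage. This yields $\theta$ in $O(smp^2)$ operations.

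A trial evaluates $\theta$ and $\theta'$ at one point and draws $O(m)$ random variables on average. It then computes $x+\zeta r$ and the numbers $\lambda_j(r)$, $\lambda_j(r-e_j)$, $\psi(t,r)$ and $\delta_j$. Its mean cost is $O(mp+s^2m)$. By Theorem~\ref{thm_leap}, the mean cost of a leap given the past is thus $O(s^2mp^2)$. We conclude with $p=O(\log(2m\ell))$.
\end{proof}

The bound $\ell$ on the number of reactions need not be known in advance.

\begin{corollary}\label{cor_nocap}
Let $T<\infty$, assume that $|R_T|<\infty$ almost surely, and set $H=\log(2m+|R_T|)$. Then $X_T$ can be sampled exactly with a mean number of operations at most
\[
Cs^6d\,m^{5/2}\ \E\Big[H^2\Big(\int_0^T\Lambda(X_t)\,dt+H\Big)\Big].
\]
\end{corollary}
\begin{proof}
We take $\cZ=\{a_0=0\}$ and run the algorithm in stages $k=0,1,\dots$, with $\ell_k=2^{2^k}$ reactions allowed in stage $k$. Each stage starts from the output of the previous one, and we stop when $T$ or $\cZ$ is reached. By Theorem~\ref{thm_exact} and the strong Markov property, the outputs of the stages have the same joint law as for the true process. For that process, a stage $k\ge1$ is entered only if $|R_T|\ge\ell_{k-1}=\sqrt{\ell_k}$. Thus $\log(2m\ell_k)\le CH$ for all the stages that are entered, and the sum of the $\log(2\ell_k)$ over these stages is at most $CH$. We apply Theorem~\ref{thm_cost} to each stage, conditionally on its starting point, and we sum.
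\end{proof}

\section{Applications}\label{Sec_App}

\subsection{Networks in the classical scaling}

We fix the vectors $\nu_j,\nu_j'$ and constants $\kappa_j\ge0$ and $b>0$. For $n\ge2$, we take $c_j=\kappa_jn^{1-|\nu_j|}$, and we assume that every state reachable from $x_0$ satisfies $|x|\le bn$. This is the case for a suitable $b$ if the network conserves mass and $|x_0|=O(n)$. Networks with unbounded populations are covered by Corollary~\ref{cor_nocap}.

\begin{corollary}\label{cor_scaling}
The following holds, with constants that do not depend on $n$, $T$, $\ell$ or $x_0$.
\begin{enumerate}
\item[(i)] The state $X_T$ can be sampled exactly in
\[
O\big(\log^2(2+nT)\,(T+\log(2+nT))\big)
\]
operations on average.
\item[(ii)] Assume in addition that $a_0\ge b'n$ on the reachable states, for a fixed $b'>0$. Then the time of the $\ell$-th reaction and the state at this time can be sampled jointly and exactly in $O(\log^2n\,(\ell/n+\log n))$ operations on average.
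\end{enumerate}
\end{corollary}
\begin{proof}
If $\nu_{ji}>0$, then $a_j(x)\le\kappa_jb^{|\nu_j|-1}x_i$. Thus $\Lambda=O(1)$. We also have $a_0=O(n)$, and hence $\E|R_T|=O(nT)$. Claim (i) follows from Corollary~\ref{cor_nocap} and Jensen's inequality, since $\log^2$ and $\log^3$ are concave on $[e^2,\infty)$.

For (ii), we cut the $\ell$ reactions into blocks of $n^2$ reactions, with a shorter last block, and we apply Theorem~\ref{thm_cost} to each block with $T=\infty$. A block of $\ell'$ reactions has mean duration at most $\ell'/(b'n)$. Its mean cost is $O(\log^2n\,(\ell'/n+\log n))$, and the term $\log n$ is dominated by $\ell'/n$ for all the full blocks.
\end{proof}

\begin{example}
The SIR epidemic in a population of size $n$ has the reactions $S+I\to2I$ and $I\to R$, with constants $\beta/n$ and $1$. Here $\Lambda\le1+\beta$, and at most $2n$ reactions occur. With $T=\infty$, $\ell=2n$ and the default set $\cZ$, $\sigma$ is the extinction time. For fixed $\beta$, Theorem~\ref{thm_cost} samples the duration and the final size of the epidemic in $O(\log^2n\,(\E[\sigma]+\log n))$ operations. This includes the start from a single infective and the final extinction, where the fluid limit does not apply.
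\end{example}

\subsection{Population protocols}

A population protocol has $n\ge2$ agents, each in one of $d$ states. An interaction picks a uniform ordered pair of distinct agents. If their states are $(i,k)$, they become $(i',k')$ with probability $P(i,k;i',k')$. Let $m$ be the number of quadruples with positive probability. For a deterministic protocol, $m=d^2$.

\begin{corollary}\label{cor_pp}
For every protocol and every initial configuration, the numbers of agents in each state after $\ell$ interactions can be sampled exactly with a mean number of operations at most
\[
C\,d\,m^{5/2}\log^2(mn)\,\Big(\frac\ell n+\log n\Big).
\]
\end{corollary}
\begin{proof}
To each quadruple, including those that change nothing, we associate the reaction $i+k\to i'+k'$ with constant $P(i,k;i',k')/(n-1)$. Then $s=2$, $a_0=n$ on all the configurations with $n$ agents, and the sequence of states at the successive firings is the protocol. We have $\Lambda\le2$, and $\ell'$ interactions take a mean time $\ell'/n$. We conclude by applying Theorem~\ref{thm_cost} to blocks of $n^2$ interactions, as above.
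\end{proof}

The bound is polynomial in $d$. It therefore remains polylogarithmic per $n$ interactions for protocols whose number of states is polylogarithmic in $n$.

\subsection{Some comments on the complexity}

The number of leaps in Theorem~\ref{thm_cost} has the same form as for $\tau$-leaping with a fixed relative tolerance. As a function of $n$, the price of exactness is the factor $\log^2n$ that comes from the Taylor coefficients. To observe a path at several fixed times, one applies the algorithm on the successive intervals.

The result has three limitations. First, the cost is linear in $\int\Lambda\,dt$, so that stiff networks, in which each molecule of some species reacts very often, remain expensive. Second, we count operations on real numbers and we do not analyze rounding errors. Third, our constants were chosen to keep the proofs short. The value $1/\eta=2880s^2m^{3/2}$ is large, and we have not run numerical experiments to find the population size beyond which the method is faster than batching.

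\appendix

\section{Technical results for the leap}

\begin{proof}[Proof of Lemma~\ref{lem_fluid}]
We may assume that $J$ is not empty. Consider the Picard iterates $\Theta^{(0)}=0$ and $\Theta^{(k+1)}_j(t)=\int_0^t\lambda_j(\Theta^{(k)}(w))\,dw$. They are polynomials, and by \eqref{H1} they map the complex disc $\{|t|\le4h\}$ into $\cB$, because $\frac98\alpha_j\cdot4h\le3W_j$. Since the $\lambda_j$ are Lipschitz on $\cB$, the iterates converge uniformly on this disc. Thus $\Theta$ is holomorphic for $|t|<4h$, takes its values in $\cB$, and satisfies $|\Theta_j'-\alpha_j|\le\alpha_j/8$ and $\Theta_j'(0)=\alpha_j$.

By Cauchy's inequalities, the coefficient of $t^k$ in $\Theta_j'$ has modulus at most $\frac{\alpha_j}8(4h)^{-k}$ for $k\ge1$. The polynomial $\theta_j'$ is the part of $\Theta_j'$ of degree less than $p$. For $t\in[0,h]$, we deduce
\[
|\theta_j'(t)-\alpha_j|\le\frac{\alpha_j}{24},\qquad|\theta_j'(t)-\Theta_j'(t)|\le\frac{\alpha_j}6\,4^{-p}\,\frac th .
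\]
The first inequality gives the first claim and shows that $\theta(t)\in\cB$. Integrating the second one, we get $|\theta_j(t)-\Theta_j(t)|\le W_j4^{-p}t/h$. By~\eqref{defp}, this yields
\[
\|\theta(t)-\Theta(t)\|\le\sqrt W\,4^{-p}\,\frac th\le\gamma\frac th .
\]
We also have $4^{-p}\le\gamma/\sqrt{W_j}$. Using $\Theta_j'=\lambda_j(\Theta)$ and \eqref{H2}, we obtain
\[
|\theta_j'-\lambda_j(\theta)|\le|\theta_j'-\Theta_j'|+|\lambda_j(\Theta)-\lambda_j(\theta)|\le\Big(\frac16+\gamma\Big)\gamma\frac{\alpha_j}{\sqrt{W_j}}\,\frac th ,
\]
and $\frac16+\gamma\le1$.
\end{proof}

\begin{lemma}\label{lem_weighted}
For $\theta>0$, the probability law $k\mapsto(k-\theta)^2\Poi_\theta(k)/\theta$ on $\N$ can be sampled with a mean number of operations that is bounded uniformly in $\theta$.
\end{lemma}
\begin{proof}
We use rejection from a mixture of Poisson laws. If $\theta\le1$, we use $(k-\theta)^2\le k^2+\theta^2$ and
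\[
\frac{k^2+\theta^2}\theta\,\Poi_\theta(k)=\theta\,\Poi_\theta(k-2)+\Poi_\theta(k-1)+\theta\,\Poi_\theta(k).
\]
This envelope has mass at most $3$, and the acceptance probability is $(k-\theta)^2/(k^2+\theta^2)$.

If $\theta>1$, we set $w=\theta^{-1/2}$ and $y=w(k-\theta)$. We have $y^2\le e^y+e^{-y}$ and
\[
e^{\pm y}\,\Poi_\theta(k)=b_\pm\,\Poi_{\theta e^{\pm w}}(k),\qquad b_\pm=\exp\big(\theta(e^{\pm w}-1\mp w)\big)\le e,
\]
because $e^{\pm w}-1\mp w\le w^2$ for $0\le w\le1$. This envelope has mass at most $2e$, and the acceptance probability is $y^2/(e^y+e^{-y})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Alfonsi and V.~Bally. A generic construction for high order approximation schemes of semigroups using random grids. \emph{Numer. Math.}, 148:743--793, 2021.

\bibitem{AGK} D.~F. Anderson, A.~Ganguly and T.~G. Kurtz. Error analysis of tau-leap simulation methods. \emph{Ann. Appl. Probab.}, 21:2226--2262, 2011.

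\bibitem{AH} D.~F. Anderson and D.~J. Higham. Multilevel Monte Carlo for continuous time Markov chains, with applications in biochemical kinetics. \emph{Multiscale Model. Simul.}, 10:146--179, 2012.

\bibitem{AADFP} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer and R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distrib. Comput.}, 18:235--253, 2006.

\bibitem{BKH} V.~Bally and A.~Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.}, 25:3095--3138, 2015.

\bibitem{BHKMPT} P.~Berenbrink, D.~Hammer, D.~Kaaser, U.~Meyer, M.~Penschuck and H.~Tran. Simulating population protocols in sub-constant time per interaction. In \emph{28th European Symposium on Algorithms (ESA)}, 2020.

\bibitem{BR} A.~Beskos and G.~O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.}, 15:2422--2444, 2005.

\bibitem{BJL} J.~Blanchet, J.~Jin and H.~Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330, 2026.

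\bibitem{CGP05} Y.~Cao, D.~T. Gillespie and L.~R. Petzold. Avoiding negative populations in explicit Poisson tau-leaping. \emph{J. Chem. Phys.}, 123:054104, 2005.

\bibitem{CGP06} Y.~Cao, D.~T. Gillespie and L.~R. Petzold. Efficient step size selection for the tau-leaping simulation method. \emph{J. Chem. Phys.}, 124:044109, 2006.

\bibitem{De} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{GB} M.~A. Gibson and J.~Bruck. Efficient exact stochastic simulation of chemical systems with many species and many channels. \emph{J. Phys. Chem. A}, 104:1876--1889, 2000.

\bibitem{G77} D.~T. Gillespie. Exact stochastic simulation of coupled chemical reactions. \emph{J. Phys. Chem.}, 81:2340--2361, 1977.

\bibitem{G01} D.~T. Gillespie. Approximate accelerated stochastic simulation of chemically reacting systems. \emph{J. Chem. Phys.}, 115:1716--1733, 2001.

\bibitem{JH} T.~Jahnke and W.~Huisinga. Solving the chemical master equation for monomolecular reaction systems analytically. \emph{J. Math. Biol.}, 54:1--26, 2007.

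\bibitem{Ku} T.~G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.}, 7:49--58, 1970.

\bibitem{MOCK} E.~Mjolsness, D.~Orendorff, P.~Chatelain and P.~Koumoutsakos. An exact accelerated stochastic simulation algorithm. \emph{J. Chem. Phys.}, 130:144110, 2009.

\bibitem{PD} J.~Petrack and D.~Doty. Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction. arXiv:2508.04079, 2025.

\bibitem{Ro} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.}, 14:1--16, 1971.

\bibitem{STP} A.~Slepoy, A.~P. Thompson and S.~J. Plimpton. A constant-time kinetic Monte Carlo algorithm for simulation of large biochemical reaction networks. \emph{J. Chem. Phys.}, 128:205101, 2008.

\bibitem{So} D.~Soloveichik. Robust stochastic chemical reaction networks and bounded tau-leaping. \emph{J. Comput. Biol.}, 16:501--522, 2009.

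\end{thebibliography}

\end{document}
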